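\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{defi}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cC}{\mathcal C}
\newcommand{\tv}{\tilde v}
\newcommand{\vs}{v^{\sharp}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\sym}{sym}
\allowdisplaybreaks

\begin{document}

\title[The free boundary Navier-Stokes system in a wedge]
{Global well-posedness and self-similar spirals for the free boundary Navier-Stokes system in a wedge}
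\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct forward self-similar solutions of the 2-D free boundary Navier-Stokes system without surface tension. The fluid initially fills a wedge of any opening less than $\pi$, and its density is only assumed to lie between two positive constants. First, for initial velocities which are small in a scaling invariant space containing the fields of degree $-1$, we prove that there is a global solution, unique among small solutions. The velocity gradient need not belong to $L^1_tL^\infty_x$, and the gradient of the flow need not stay close to the identity. Homogeneous data generate self-similar solutions. We then show that their free surface is asymptotic at the tip to a pair of logarithmic spirals, and we compute the winding rate to first order. In particular, a weak point vortex at the tip of a homogeneous wedge which is not right-angled winds the surface infinitely many times in every positive time.
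\end{abstract}
\maketitle

\section{Introduction}

We study the motion of a planar body $\Omega(t)$ of viscous incompressible fluid, bounded by a free surface without surface tension:
\begin{equation}\label{FNS}
\left\{
\begin{array}{ll}
\p_t\rho+u\cdot\nabla\rho=0,\qquad \dive u=0&\text{in }\Omega(t),\\
\rho(\p_tu+u\cdot\nabla u)-\dive\mathbb T=0&\text{in }\Omega(t),\\
\mathbb Tn=0,\qquad V_n=u\cdot n&\text{on }\p\Omega(t),\\
(\Omega,\rho,u)|_{t=0}=(K,\rho_0,u_0).
\end{array}\right.
\end{equation}
Here $\rho$, $u$ and $P$ are the density, the velocity and the pressure, $\mathbb T=\nabla u+(\nabla u)^T-PI$ is the stress, $n$ is the outer normal and $V_n$ is the normal speed of the surface. The case $\rho_0\equiv1$ is the classical free boundary Navier-Stokes problem, and our results are new in this case as well.

The system is invariant under
\begin{equation}\label{scaling}
(\Omega,\rho,u,P)\mapsto\bigl(\lambda^{-1}\Omega(\lambda^2t),\ \rho(\lambda^2t,\lambda x),\ \lambda u(\lambda^2t,\lambda x),\ \lambda^2P(\lambda^2t,\lambda x)\bigr),\qquad\lambda>0.
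\end{equation}
A solution fixed by all these maps is called {\it forward self-similar}. It starts from a cone, with a density of degree $0$ and a velocity of degree $-1$.

In a fixed domain such solutions are well understood. For small data they were obtained by Giga and Miyakawa \cite{GM} and by Cannone, Meyer and Planchon \cite{CMP}. Large data were treated by Jia and \v Sver\'ak \cite{JS} in $\R^3$ and by Korobkov and Tsai \cite{KT} in the half-space. Hao, Shao, Wei, Zhang and Zhang \cite{HSWZZ} constructed them in $\R^3$ for small velocities and merely bounded densities.

The study of \eqref{FNS} goes back to Solonnikov \cite{Sol} and Beale \cite{Beale}. Global well-posedness in scaling invariant spaces was proved in the half-space by Danchin, Hieber, Mucha and Tolksdorf \cite{DHMT} and by Ogawa and Shimizu \cite{OS}, for velocities which are small in $\dot B^{-1+d/p}_{p,1}$. For variable density we refer to \cite{SSZ,MPS}. Corners of a free boundary have been studied for water waves \cite{KW,Agr}, for the Muskat problem \cite{APW}, and for Stokes flow near a contact point \cite{GKLMS}.

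The Lagrangian theory of \eqref{FNS} rests on the bound
\begin{equation}\label{L1Lip}
\int_0^T\|\nabla u(t)\|_{L^\infty}\,dt<\infty,
\end{equation}
which keeps the gradient of the flow near the identity for short times. This is the reason for the third Besov index $1$ in \cite{DHMT,OS}. A self-similar solution has $\|\nabla u(t)\|_{L^\infty}=c/t$, so \eqref{L1Lip} excludes every nonzero velocity of degree $-1$. To our knowledge, it has remained open whether the theorem of \cite{GM,CMP} has any counterpart in the presence of a free surface. We prove one for the wedges
\[
K=\{re^{i\theta}:\ r>0,\ |\theta|<\alpha/2\},\qquad 0<\alpha<\pi .
\]

\subsection{Main results}
We use Lagrangian coordinates. For a vector field $v$ on $(0,T]\times K$, let
\[
X(t,y)=y+\int_0^tv(s,y)\,ds,\qquad A=\adj\nabla X,\qquad D_Av=\sym(\nabla v\,A),
\]
where $(\nabla v)_{ij}=\p_jv_i$ and $\adj$ is the adjugate matrix. In the plane $\adj$ is linear and preserves the Euclidean norm. Piola's identity gives $\dive(Av)=\tr(\nabla v\,A)$. With $v=u\circ X$, $Q=P\circ X$ and $\Sigma=2D_Av-QI$, the system \eqref{FNS} becomes
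\begin{equation}\label{LNS}
\dive(Av)=0,\qquad\int_K\rho_0v_t\cdot\phi+\Sigma:(\nabla\phi\,A)\,dy=0
\end{equation}
for almost every $t$ and every $\phi\in H^1(K)$ with bounded support. The test functions need not vanish at the tip, so no force is applied there.

Let $r_j=2^j$, $K_j=K\cap\{r_{j-1}<|y|<r_{j+1}\}$ and $I_\tau=(\tau/2,\tau)$. We measure the initial velocity in the critical norm
\[
\|u_0\|_{\mathcal K}=\sup_{j\in\Z}\bigl(\|u_0\|_{L^2(K_j)}+r_j\|\nabla u_0\|_{L^2(K_j)}\bigr).
\]
For a small $\gamma>0$, to be fixed below, define $p<2<q$ and the norms $[\,\cdot\,]_j$ by
\[
\frac1p=\frac{1+\gamma}2,\qquad\frac1q=\frac{1-\gamma}2,\qquad [F]_j=\|F\|_{L^\infty(K_j)}+r_j^\gamma\|\nabla F\|_{L^q(K_j)}.
\]

\begin{defi}\label{def}
A Lipschitz map $X:\overline K\to\R^2$ is {\rm $\delta$-rigid} if for each $j\in\Z$ there is $R_j\in SO(2)$ with $[\nabla X-R_j]_j\le\delta$.

A solution of \eqref{LNS} on $(0,T]$, with $v_t\in L^2_{\rm loc}((0,T];L^2(K))$ and $Q(t)\in L^2_{\rm loc}(\overline K)$ for almost every $t$, is a {\rm $\delta$-small solution} with initial velocity $u_0$ if, for all $t,\tau\in(0,T]$, the map $X(t)$ is $\delta$-rigid and
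\[
\|\nabla v(t)\|_{L^2}\le\delta t^{-1/2},\qquad\|\nabla v\|_{L^2(I_\tau;L^\infty)}\le\delta\tau^{-1/2},\qquad\sup_{0<s\le T}s^{-\gamma/2}\|v(s)-u_0\|_{L^p}<\infty .
\]
\end{defi}

The rotations $R_j$ are not required to be close to the identity, or to converge as $j\to-\infty$. We write $J$ for the rotation by $\pi/2$.

\begin{thm}\label{thm1}
Let $0<\alpha<\pi$ and $\Lambda\ge1$. There are positive constants $\gamma,\delta,\e_0,C$, depending only on $\alpha$ and $\Lambda$, with the following property. If
\[
\Lambda^{-1}\le\rho_0\le\Lambda,\qquad\dive u_0=0,\qquad\e:=\|u_0\|_{\mathcal K}\le\e_0,
\]
then \eqref{LNS} has a global $\delta$-small solution. For all $t,\tau>0$ and $j\in\Z$ it satisfies:
\begin{itemize}
\item $X(t)$ is $C\e$-rigid, preserves area, and is bi-Lipschitz with constant $1+C\e$;
\item $t^{1/2}\|\nabla v(t)\|_{L^2}+t^{-\gamma/2}\|v(t)-u_0\|_{L^p}\le C\e$;
\item $\tau^{1/2}\|v_t\|_{L^2(I_\tau;L^2)}+\tau\|\nabla v_t\|_{L^2(I_\tau;L^2)}+\tau^{1/2}\|(\nabla v,\Sigma)\|_{L^2(I_\tau;L^\infty)}\le C\e$;
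\item there is a scalar function $\omega(t)$ with $\|\omega\|_{L^2(I_\tau)}\le C\e\tau^{-1/2}$ such that
\begin{equation}\label{main}
\Bigl\|\,\bigl[\nabla v-\mathbf 1_{\{t\ge r_j^2\}}\,\omega J\nabla X\bigr]_j+[\Sigma]_j\Bigr\|_{L^2(I_\tau)}\le\frac{C\e}{\sqrt\tau}\min\Bigl\{\frac{r_j}{\sqrt\tau},\frac{\sqrt\tau}{r_j}\Bigr\}^{\gamma}.
\end{equation}
\end{itemize}
Every $\delta$-small solution on an interval $(0,T]$ with the same data coincides with this one.
\end{thm}

The corresponding solution of \eqref{FNS} is $\Omega(t)=X(t,K)$, $(\rho,u,P)=(\rho_0,v,Q)\circ X^{-1}$. By \eqref{main} it is a strong solution away from the tip, and $\omega(t)$ is the angular velocity of the tip.

The divergence-free fields of degree $-1$ with finite $\mathcal K$ norm are
\begin{equation}\label{hom}
u_0=\frac\mu r\bigl(f(\theta)e_r+c\,e_\theta\bigr),\qquad f\in H^1(-\alpha/2,\alpha/2),\quad c,\mu\in\R,
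\end{equation}
where we have singled out an amplitude $\mu$. Our second result describes the solutions that they generate. We identify $\R^2$ with $\mathbb C$.

\begin{thm}[Self-similar spirals]\label{thm2}
In Theorem \ref{thm1}, let $\rho_0=\rho_0(\theta)$ and let $u_0$ be given by \eqref{hom}. Then the solution is forward self-similar, and $\omega(t)=\kappa/t$ for a real number $\kappa$. There is a function $\Phi$ with $|\Phi(\theta)-e^{i\theta}|\le C\e$ such that
\begin{equation}\label{spiral}
\Bigl|X(t,re^{i\theta})-X(t,0)-r\,e^{i\kappa\log(t/r^2)}\,\Phi(\theta)\Bigr|\le C\e\,r\Bigl(\frac r{\sqrt t}\Bigr)^\gamma
\end{equation}
for $0<r\le\sqrt t$ and $|\theta|\le\alpha/2$. Moreover, as $\mu\to0$ with $\rho_0,f,c$ fixed,
\begin{equation}\label{kappa}
\kappa=-\frac{\mu}{4(\sin\alpha-\alpha\cos\alpha)}\int_{-\alpha/2}^{\alpha/2}\rho_0(\theta)\bigl(f(\theta)\sin2\theta+c\cos\alpha\bigr)\,d\theta+o(\mu).
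\end{equation}
\end{thm}

\begin{rmk}
If $\kappa\neq0$, both sides of the free surface wind infinitely many times around the tip at every $t>0$. Thus $\Omega(t)$ is not a Lipschitz domain there, although it is a bi-Lipschitz image of $K$. For $\rho_0\equiv1$ and the point vortex $u_0=\mu e_\theta/r$, formula \eqref{kappa} gives
\[
\kappa=\frac{\mu\alpha}{4(\alpha-\tan\alpha)}+o(\mu),\qquad\alpha\neq\pi/2 .
\]
An obtuse tip turns with the vortex, and an acute tip turns against it.
\end{rmk}

\begin{rmk}
The condition $\alpha<\pi$ is what makes the stress vanish at the tip. We make no claim for the half-plane, for re-entrant wedges, or for large data.
\end{rmk}

\subsection{Difficulties and ideas of the proof}
When \eqref{L1Lip} fails, \eqref{LNS} is no longer a perturbation of a Stokes system with constant coefficients. The main observation is that in a convex wedge the non-integrable part of $\nabla u$ is a pure rotation. By \eqref{main}, the total strain along every trajectory is $O(\e)$, although the total rotation can be unbounded. This is the situation of John's theory of rotation and strain \cite{John}. We therefore work with $\delta$-rigid maps, and prove Korn's inequality and the decay of the stress at the tip uniformly in this class.

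The $H^1$ estimate for the linearized system loses a factor $(t/s)^{C\delta}$ between the times $s$ and $t$. We estimate on dyadic time intervals and absorb such factors by a fixed power of $s/t$. This technique is used for the inhomogeneous Navier-Stokes system in \cite{HSWZ,HSWZZ}, where it is also applied to a backward transport equation. In the plane the energy is scaling invariant and supplies no such power. We obtain it by duality, from the smoothing of the backward linearized system. Duality for a linearized system with rough density is also used by Danchin \cite{Dan}. The terms created by the moving constraint $\dive(Av)=0$ are Jacobians, and Wente's inequality bounds them by gradients alone.

Finally, the singularity at the tip must not spoil the flow elsewhere. We prove an energy estimate with the weight $(t+|y|^2)^{\beta}$. The pressure causes growth like $t^{C\beta^2}$, while scaling gains $t^\beta$, so the estimate closes for small $\beta$.

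\subsection{Notations}
\begin{itemize}
\item $\|\cdot\|$ and $(\cdot,\cdot)$ are the norm and the inner product of $L^2(K)$, and $\|F\|_\tau=\|F\|_{L^2(I_\tau;L^2(K))}$. We write $B_r=\{|y|<r\}$.
\item $K_j^*=\bigcup_{|i-j|\le N}K_i$, where $N$ is an absolute integer which may increase from line to line.
\item $\zeta_j(y)=\zeta_0(y/r_j)$ is a smooth radial partition of unity with $\zeta_j=0$ on $K\setminus K_j$.
\item $V_A=\{\phi\in H^1(K;\R^2):\dive(A\phi)=0\}$, and $V_t=V_{A(t)}$.
\item The parameters are chosen in the following order. The exponent $\gamma_0$ of Lemma \ref{corner} and the exponent $\beta$ of \eqref{beta} depend only on $\alpha$ and $\Lambda$. We put $\gamma=\min\{\gamma_0/3,\beta/4\}$, then take $\delta$ small, and then $\e_0$ small. Constants $C$ depend only on $\alpha,\Lambda,\beta,\gamma$.
\item We use freely the Gagliardo-Nirenberg inequalities on $K$, such as $\|\phi\|_{L^r}\le C_r\|\phi\|^{2/r}\|\nabla\phi\|^{1-2/r}$ for $2\le r<\infty$.
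\end{itemize}

Section \ref{S2} treats the stationary Stokes system on a $\delta$-rigid image of the wedge. Theorem \ref{thm1} is proved in Section \ref{S3}, and Theorem \ref{thm2} in Section \ref{S4}. The classical results that we quote are stated in Appendix \ref{App}.

\section{The Stokes system on a twisted wedge}\label{S2}

In this section $X$ is a fixed $\delta$-rigid map and $A=\adj\nabla X$. Since consecutive shells overlap, $|R_j-R_{j+1}|\le2\delta$. Since $\nabla(JX)A=(\det\nabla X)J$, we have $D_A(JX)=0$.

\subsection{The divergence equation and Korn's inequality}

\begin{lem}\label{lemR}
There is a linear operator $\cR$ with $\dive\cR g=g$ in $K$ and
\begin{equation}\label{R1}
\|\nabla\cR g\|_{L^2(K_j)}+r_j^{-1}\|\cR g\|_{L^2(K_j)}\le C\|g\|_{L^2(K_j^*)},\qquad j\in\Z.
\end{equation}
The bilinear map $\cW(Z,v)=\cR\tr(\nabla v\,\adj\nabla Z)$ extends by continuity and satisfies
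\begin{equation}\label{R2}
\|\cW(Z,v)\|_{L^2(K_j)}\le C\|\nabla Z\|_{L^2(K_j^*)}\|\nabla v\|_{L^2(K_j^*)}.
\end{equation}
Here $C$ depends only on $\alpha$.
\end{lem}

\begin{proof}
Fix a smooth simply connected domain $U$ with
\[
K\cap\{1/4<|y|<4\}\subset U\subset K\cap\{1/8<|y|<8\},
\]
and a radial cut-off $\eta$ supported in $\{1/4<|y|<4\}$ and equal to $1$ on $K_0$. Solve $\Delta\varphi=\zeta_0g$ with $\varphi\in H^1_0(U)$, and put
\[
\cR_0g=\eta\nabla\varphi-re_\theta\int_0^\theta(\nabla\eta\cdot\nabla\varphi)(r,\theta')\,d\theta'.
\]
Then $\dive\cR_0g=\zeta_0g$, and $\cR_0g$ vanishes outside $U$. Elliptic regularity gives
\[
\|\cR_0g\|_{H^1}\le C\|\zeta_0g\|,\qquad\|\cR_0g\|\le C\|\zeta_0g\|_{H^{-1}(U)}.
\]
Define $\cR_j$ by dilation and let $\cR=\sum_j\cR_j$. This proves \eqref{R1}. Since
\[
\tr(\nabla v\,\adj\nabla Z)=\det(\nabla v_1,\nabla Z_2)+\det(\nabla Z_1,\nabla v_2),
\]
the estimate \eqref{R2} follows from Lemma \ref{wente}.
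\end{proof}

By H\"older's inequality and the embedding $H^1(K_j)\subset L^{2/\gamma}(K_j)$,
\begin{equation}\label{mult}
\|\nabla(A^{-1}\phi)\|_{L^2(K_j)}\le C\bigl(\|\nabla\phi\|_{L^2(K_j)}+r_j^{-1}\|\phi\|_{L^2(K_j)}\bigr).
\end{equation}
Hence $\cR_A=A^{-1}\cR$ also satisfies \eqref{R1}, and $\dive(A\cR_Ag)=g$. In particular, fields with bounded support are dense in $V_A$. Indeed, if $\eta_L$ is a standard cut-off of $B_L$ and $\phi\in V_A$, then $\eta_L\phi-\cR_A(\nabla\eta_L\cdot A\phi)$ belongs to $V_A$ and tends to $\phi$ in $H^1$.

\begin{lem}\label{lemK}
Let $\delta$ be small. Then $X$ is bi-Lipschitz with constant $1+C\delta$. For $v\in H^1_{\rm loc}(\overline K)$ there are numbers $\omega_j$, linear in $v$, such that
\begin{equation}\label{Kloc}
\|\nabla(v-\omega_jJX)\|_{L^2(K\cap B_{2r_j})}\le C\|D_Av\|_{L^2(K\cap B_{2r_j})},\qquad r_j|\omega_j|\le C\|\nabla v\|_{L^2(K_j)}.
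\end{equation}
If $\nabla v\in L^2(K)$, then
\begin{equation}\label{Korn}
\|\nabla v\|\le C\|D_Av\|.
\end{equation}
\end{lem}

\begin{proof}
Let $y\in K_j$ and $y'\in K$ with $|y'|\le|y|$. At a point $z$ of the segment $[y,y']\subset K$ we have $|\nabla X(z)-R_j|\le C\delta(1+\log(|y|/|z|))$. The mean of the logarithm over the segment is bounded by an absolute constant. Thus $|X(y)-X(y')-R_j(y-y')|\le C\delta|y-y'|$, which gives the first assertion.

On $K_j$ we have $\operatorname{curl}(R_j^TJX)=2+O(\delta)$. We can therefore choose $\omega_j$ so that the curl of $w=R_j^T(v-\omega_jJX)$ has zero mean on $K_j$. This gives the second bound in \eqref{Kloc}. On $K_j$,
\[
R_j^T(D_Av)R_j=\sym\nabla w+O(\delta|\nabla w|).
\]
The classical Korn inequality, whose constant does not depend on $j$, yields
\[
\|\nabla(v-\omega_jJX)\|_{L^2(K_j)}\le Cd_j,\qquad d_j=\|D_Av\|_{L^2(K_j)}.
\]
Comparing on $K_i\cap K_{i+1}$ we get $r_i|\omega_i-\omega_{i+1}|\le C(d_i+d_{i+1})$. Hence $r_i|\omega_i-\omega_j|\le C\sum_{l=i}^j2^{i-l}d_l$ for $i\le j$. Summing the squares over $i\le j$ proves \eqref{Kloc}. If $\nabla v\in L^2$, then $r_j\omega_j\to0$ as $j\to\infty$, and \eqref{Korn} follows.
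\end{proof}

\subsection{Decay of the stress at the tip}

\begin{prop}\label{ell}
Let $\delta$ be small. Assume that $v\in V_A$ and $f\in L^2\cap L^q$ satisfy $2(D_Av,D_A\phi)=(f,\phi)$ for all $\phi\in V_A$. Then there is $Q\in L^2_{\rm loc}(\overline K)$ such that $\Sigma=2D_Av-QI$ satisfies
\begin{equation}\label{stat}
(\Sigma,\nabla\phi\,A)=(f,\phi)\quad\text{for all $\phi\in H^1(K)$ with bounded support},
\end{equation}
and for every $j$,
\begin{equation}\label{shell}
[\nabla v]_j+[\Sigma]_j\le C\bigl(r_j^{-1}\|\nabla v\|_{L^2(K_j^*)}+r_j^\gamma\|f\|_{L^q(K_j^*)}\bigr).
\end{equation}
Moreover, $\omega=\lim_{j\to-\infty}\omega_j$ exists. For every $\ell>0$ and $r_j\le\ell$,
\begin{equation}\label{tip}
|\omega|+(\ell/r_j)^{\gamma}\bigl([\nabla v-\omega J\nabla X]_j+[\Sigma]_j\bigr)\le C\bigl(\ell^{-1}\|\nabla v\|+\ell^\gamma\|f\|_{L^q}\bigr).
\end{equation}
\end{prop}

\begin{proof}
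{\it Step 1. The pressure.} Define $Q$ by
\[
(Q,g)=2(D_Av,D_A\cR_Ag)-(f,\cR_Ag)
\]
for $g\in L^2$ with bounded support. Since $\phi-\cR_A\dive(A\phi)\in V_A$, this gives \eqref{stat}. By \eqref{R1},
\begin{equation}\label{press}
\|Q\|_{L^2(K_j)}\le C\bigl(\|D_Av\|_{L^2(K_j^*)}+r_j\|f\|_{L^2(K_j^*)}\bigr).
\end{equation}

{\it Step 2. Regularity on a shell.} The problem is invariant under dyadic dilations, and under replacing $(X,v,f)$ by $(RX,Rv,Rf)$ with $R\in SO(2)$. So we may take $j=0$ and $R_0=I$. Then $\|A-I\|_{W^{1,q}(U)}\le C\delta$, with $U$ as in Lemma \ref{lemR}. We subtract from $v$ its mean over $U$. Consider the operator
\[
(w,\varpi)\mapsto\bigl(w-\dive(SA^T),\ \tr(\nabla w\,A),\ SA^Tn|_{\p U}\bigr),\qquad S=2D_Aw-\varpi I.
\]
For $r\in\{2,q\}$, multiplication by $W^{1,q}(U)$ is bounded on $W^{1,r}(U)$. The operator is therefore a small perturbation of the isomorphism in Lemma \ref{stokes}, and so is an isomorphism itself. Its weak solutions in $H^1\times L^2$ are unique, by Korn's inequality and the surjectivity of $\phi\mapsto\tr(\nabla\phi\,A)$ from $H^1(U)$ onto $L^2(U)$.

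We apply the operator to $(\eta v,\eta Q)$, where $\eta$ is a radial cut-off supported in $\{1/4<|y|<4\}$. The resulting data are bounded by the norms of $f,Q$ in $L^r$ and of $v$ in $W^{1,r}$ on the support of $\eta$. We use first $r=2$, and then $r=q$ with a smaller cut-off equal to $1$ on $K_0$. Together with \eqref{press} and $W^{1,q}\subset L^\infty$, this proves \eqref{shell}. The argument is local, so \eqref{shell} also holds for $v-\omega'JX$, with the same $\Sigma$, for any $\omega'\in\R$.

{\it Step 3. Decay.} Let $e(r)=r^{-1}\|D_Av\|_{L^2(K\cap B_r)}$. We claim that there are a dyadic $\vartheta\in(0,1)$ and a constant $C$ such that, for $\delta$ small and every dyadic $r$,
\begin{equation}\label{iter}
e(\vartheta r)\le\vartheta^{2\gamma}e(r)+Cr^\gamma\|f\|_{L^q}.
\end{equation}
Fix $\vartheta$ and suppose that this fails. After scaling and rotating, we have $\delta_n$-rigid maps $X_n$ with $\delta_n\to0$ and $R_0=I$, and solutions of \eqref{stat} with
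\[
e_n(1)=1,\qquad e_n(\vartheta)>\vartheta^{2\gamma}+n\|f_n\|_{L^q}.
\]
Then $f_n\to0$ in $L^q$, and $A_n\to I$ pointwise and boundedly. Subtract from $v_n$ a constant and a multiple of $JX_n$. By \eqref{Kloc} and \eqref{press}, $(v_n,Q_n)$ is then bounded in $H^1\times L^2$ on $K\cap B_{r_*}$, for an absolute $r_*>0$, by a constant independent of $\vartheta$. A subsequence converges weakly to a pair $(v,Q)$ as in Lemma \ref{corner}, and $v_n\to v$ in $L^2$.

Test \eqref{stat} with $\eta^2v_n$, where $\eta\in C_c^\infty(B_{r_*})$:
\[
2\|\eta D_{A_n}v_n\|^2=(f_n,\eta^2v_n)-\bigl(\Sigma_n,(v_n\otimes\nabla\eta^2)A_n\bigr)\longrightarrow-(\Sigma,v\otimes\nabla\eta^2)=2\|\eta\sym\nabla v\|^2 .
\]
So $D_{A_n}v_n$ converges strongly in $L^2(K\cap B_{r_*/2})$. For $\vartheta\le r_*/2$, Lemma \ref{corner} now gives $\vartheta^{2\gamma}\le C\vartheta^{\gamma_0}$. This is false for small $\vartheta$, and \eqref{iter} is proved.

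Let $M=\ell^{-1}\|\nabla v\|+\ell^\gamma\|f\|_{L^q}$. Iterating \eqref{iter} gives $e(r)\le C(r/\ell)^\gamma M$ for $r\le\ell$, and the same bound is trivial for $r\ge\ell$. By \eqref{Kloc}, $|\omega_j-\omega_{j-1}|\le Ce(2r_j)$. Hence $\omega$ exists, $|\omega|\le CM$, and
\[
r_j^{-1}\|\nabla(v-\omega JX)\|_{L^2(K_j^*)}\le C(r_j/\ell)^\gamma M .
\]
Applying \eqref{shell} to $v-\omega JX$ proves \eqref{tip}.
\end{proof}

\section{Global well-posedness}\label{S3}

\subsection{The linearized system}
Let $X(t)$, $0\le t\le T$, be a given family of $\delta$-rigid maps with $\nabla X(t)=I+\int_0^t\nabla X_s\,ds$. Put $b(t)=\|A_t\|_{L^\infty}$ and $k(t)=\|A_t\|$. We assume that for $0<t,\tau\le T$,
\begin{equation}\label{H1}
k(t)\le\delta t^{-1/2},\qquad\|b\|_{L^2(I_\tau)}\le\delta\tau^{-1/2}.
\end{equation}
Where stated, we also assume
\begin{equation}\label{H2}
\|A_{tt}\|_\tau\le\delta\tau^{-1}.
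\end{equation}
It follows from \eqref{H1} that
\begin{equation}\label{log}
\int_s^t(b+k^2)\,dt'\le C\delta\bigl(1+\log(t/s)\bigr),\qquad0<s<t\le T.
\end{equation}
We consider the linear problem
\begin{equation}\label{lin}
v(t)\in V_t,\qquad(\rho_0v_t,\phi)+2(D_Av,D_A\phi)=0\quad\text{for all }\phi\in V_t .
\end{equation}
To follow the moving constraint, set
\[
\Gamma v=-A^{-1}\cW(X_t,v),\qquad Gv=D_A\Gamma v+\sym(\nabla v\,A_t),\qquad z=v_t-\Gamma v.
\]
If $v(t)\in V_t$ for all $t$ and $v_t\in H^1$, then $z\in V_t$ and $\p_t(D_Av)=D_Az+Gv$. Lemma \ref{lemR} and \eqref{mult} give
\begin{equation}\label{Gam}
\|\Gamma v\|\le Ck\|\nabla v\|,\quad\|\nabla\Gamma v\|+\|Gv\|\le Cb\|\nabla v\|,\quad\|\Gamma_tv\|\le C(bk+\|A_{tt}\|)\|\nabla v\|.
\end{equation}
These bounds hold shell by shell. They therefore remain true with any weight which is comparable to a constant on each $K_j^*$, uniformly in $j$.

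\begin{lem}\label{lemL}
Let $0<t_0<T$ and $v(t_0)\in V_{t_0}$. Then \eqref{lin} has a unique solution in $L^\infty(t_0,T;H^1)\cap H^1(t_0,T;L^2)$. For $t_0\le s\le t\le T$,
\begin{align}
\|v(t)\|^2+\int_s^t\|\nabla v\|^2\,dt'&\le C\|v(s)\|^2,\label{E0}\\
\|\nabla v(t)\|^2+\int_s^t\|v_t\|^2\,dt'&\le C(t/s)^{1/2}\|\nabla v(s)\|^2,\label{E1}
\end{align}
and $D_Av$ is continuous at $t_0$ with values in $L^2$. If \eqref{H2} holds, then $v_t\in L^2_{\rm loc}((t_0,T];H^1)$ and
\begin{equation}\label{E2}
\|\nabla v_t\|_\tau\le C\tau^{-1/2}\|\nabla v(\tau/4)\|,\qquad4t_0\le\tau\le T.
\end{equation}
\end{lem}

\begin{proof}
Testing with $v$ and using \eqref{Korn} gives \eqref{E0} and uniqueness.

By \eqref{Gam}, the equation $\p_te=\Gamma e$ defines an invertible linear flow on $H^1(K)$ for $t\in[t_0,T]$. It conserves $\dive(Ae)$, so it maps $V_{t_0}$ onto $V_t$. We transport a basis of $V_{t_0}$ by this flow and use the resulting fields $e_i(t)$ in the Galerkin method. For an approximation $v=\sum c_i(t)e_i(t)$, the field $z=\sum c_i'(t)e_i(t)$ is an admissible test function. It gives
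\[
\|\sqrt{\rho_0}v_t\|^2+\frac d{dt}\|D_Av\|^2=(\rho_0v_t,\Gamma v)+2(D_Av,Gv).
\]
By \eqref{Gam} and \eqref{Korn},
\begin{equation}\label{E1d}
\frac d{dt}\|D_Av\|^2+\frac12\|\sqrt{\rho_0}v_t\|^2\le C(b+k^2)\|D_Av\|^2 .
\end{equation}
In view of \eqref{log}, for small $\delta$ this gives existence and \eqref{E1} with $s=t_0$. It also gives $\limsup_{t\downarrow t_0}\|D_Av(t)\|\le\|D_Av(t_0)\|$. Since $D_Av$ is weakly continuous, it is strongly continuous at $t_0$. By uniqueness the construction can be restarted at any time $s$, so \eqref{E1} holds in general.

Under \eqref{H2} we differentiate the Galerkin equations in time, using $\p_te_i=\Gamma e_i$, and sum against $c_i'$. Since $v_{tt}=z_t+\Gamma_tv+\Gamma v_t$, we obtain
\[
\frac12\frac d{dt}\|\sqrt{\rho_0}z\|^2+2\|D_Az\|^2=-(\rho_0(\Gamma_tv+\Gamma v_t),z)-(\rho_0v_t,\Gamma z)-2(Gv,D_Az)-2(D_Av,Gz).
\]
Insert $v_t=z+\Gamma v$ and use \eqref{Gam}, \eqref{Korn} and $k^2\le1/t$. This yields
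\[
\frac d{dt}\|\sqrt{\rho_0}z\|^2+C^{-1}\|\nabla z\|^2\le Ct^{-1}\|z\|^2+C\bigl(b^2+t^{-2}+t\|A_{tt}\|^2\bigr)\|\nabla v\|^2 .
\]
Multiplying by $t-t_0$ and integrating shows that $z$, and hence $v_t$, lies in $L^2_{\rm loc}((t_0,T];H^1)$. To get \eqref{E2}, restart at $t_0=\tau/4$. The last bracket has integral at most $C/\tau$ over $(\tau/4,\tau)$, and $\int_{\tau/4}^\tau\|z\|^2\,dt\le C\|\nabla v(\tau/4)\|^2$ by \eqref{E1}. Thus $\tau\|\nabla z\|_\tau^2\le C\|\nabla v(\tau/4)\|^2$, and \eqref{E2} follows from \eqref{Gam}.
\end{proof}

The next statement provides the gain of a power of $\tau/t$.

\begin{cor}\label{back}
Let $0<t\le T$ and $\phi(t)\in V_t$. The backward problem
\[
\phi(s)\in V_s,\qquad(\rho_0\phi_s,e)=2(D_A\phi,D_Ae)\quad\text{for all }e\in V_s,\qquad0<s<t,
\]
has a solution with $\|\phi(s)\|\le C\|\phi(t)\|$ and
\begin{align}
\|\nabla\phi\|_\tau+\|\phi\|_{L^4(I_\tau\times K)}&\le C(\tau/t)^{1/8}\|\phi(t)\|,&&\tau\le t,\label{B1}\\
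\tau^{1/2}\bigl(\|\nabla\phi(\tau)\|+\|\phi_s\|_\tau\bigr)&\le C(\tau/t)^{1/4}\|\phi(t)\|,&&\tau\le t/2.\label{B2}
\end{align}
\end{cor}

\begin{proof}
The construction, \eqref{E0} and \eqref{E1d} apply with time reversed. By \eqref{E0} there is $s_1\in I_t$ with $\|\nabla\phi(s_1)\|^2\le Ct^{-1}\|\phi(t)\|^2$. By \eqref{E1d} and \eqref{log}, for $s\le t/2$,
\[
\|\nabla\phi(s)\|^2+\int_s^{t/2}\|\phi_s\|^2\,ds'\le Ct^{-1}(t/s)^{1/2}\|\phi(t)\|^2.
\]
This gives \eqref{B2}. Together with \eqref{E0} it gives $\|\nabla\phi\|_\tau\le C(\tau/t)^{1/4}\|\phi(t)\|$ for $\tau\le t$. The $L^4$ bound follows from $\|\phi\|_{L^4}^4\le C\|\phi\|^2\|\nabla\phi\|^2$.
\end{proof}

\subsection{A priori estimates}\label{S32}
In this subsection we assume \eqref{H1} and \eqref{H2}, and we fix $h\in(0,1)$ with $4h\le T$. No constant depends on $h$ or $T$. All time integrals are restricted to $(h,T)$.

The fields $u_j=\zeta_ju_0-\cR(\nabla\zeta_j\cdot u_0)$ are divergence-free, vanish outside $K_j^*$, and sum to $u_0$. They satisfy
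\begin{equation}\label{uj}
r_j\|\nabla u_j\|+r_j^{1-2/r}\|u_j\|_{L^r}\le C_r\e,\qquad1\le r<\infty.
\end{equation}
Let $\eta$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define
\[
u_0^h=\sum_{r_j\le1/h}u_j,\qquad g(t)=\sum_{r_j\le1/h}\eta(t/r_j^2)\,u_j,\qquad\vs=A^{-1}g .
\]
Then $\vs(t)\in V_t$. Only shells with $r_j^2\ge t/2$ contribute to $g$, and only those with $t/2\le r_j^2\le t$ contribute to $g_t$. We have $|\vs_t|\le C(|A_t||g|+|g_t|)$ and $\|A_t\|_{L^4}\le(bk)^{1/2}$. Hence \eqref{uj}, \eqref{mult} and \eqref{H1} give
\begin{equation}\label{sharp0}
\|\vs_t\|_{L^{4/3}}\le C\e t^{-3/4},
\end{equation}
and, for $0\le a\le1/4$,
\begin{equation}\label{sharp}
\|(t+|y|^2)^{a/2}\nabla\vs\|\le C\e t^{(a-1)/2},\qquad\|(t+|y|^2)^{a/2}\vs_t\|\le C\e t^{a/2}(b+t^{-1}).
\end{equation}
Let $v$ be the solution of \eqref{lin} on $[h,T]$ with $v(h)=\vs(h)$, and let $\tv=v-\vs$.

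\begin{prop}\label{P1}
For $h\le t,\tau\le T$ we have
\begin{equation}\label{A1}
\|\tv(t)\|+t^{1/2}\|\nabla v(t)\|+\tau^{1/2}\|(v_t,z)\|_\tau\le C\e.
\end{equation}
For $4h\le\tau\le T$ we have $\tau\|\nabla v_t\|_\tau\le C\e$.
\end{prop}

\begin{proof}
Let $\phi$ be given by Corollary \ref{back} with $\phi(t)=\tv(t)$. Then
\[
\frac d{ds}(\rho_0\tv,\phi)=-2(D_A\vs,D_A\phi)-(\rho_0\vs_s,\phi).
\]
By \eqref{sharp0} and \eqref{sharp}, $\|\nabla\vs\|_\tau+\|\vs_s\|_{L^{4/3}(I_\tau\times K)}\le C\e$. We integrate over $(h,t)$, which is covered by the intervals $I_\tau$ with $\tau=2^{-i}t$. Since $\tv(h)=0$, \eqref{B1} gives
\[
\|\tv(t)\|^2\le C\e\sum_{i\ge0}2^{-i/8}\|\tv(t)\|.
\]
Thus $\|\tv(t)\|\le C\e$. Testing \eqref{lin} with $\tv$ on $I_\tau$ and using \eqref{sharp} with $a=0$, we get $\|\nabla v\|_\tau\le C\e$.

For $t\ge2h$, choose $s\in I_t$ with $\|\nabla v(s)\|\le C\e t^{-1/2}$. For $t\le2h$, take $s=h$. In both cases \eqref{E1} gives $\|\nabla v(t)\|\le C\e t^{-1/2}$. The remaining bounds follow from \eqref{E1}, \eqref{Gam} and \eqref{E2}.
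\end{proof}

\begin{prop}\label{P2}
There is $\beta\in(0,1/4]$, depending only on $\alpha$ and $\Lambda$, such that for $h\le t,\tau\le T$,
\begin{equation}\label{A2}
\|(t+|y|^2)^{\beta/2}\tv(t)\|\le C\e t^{\beta/2},\qquad\||y|^\beta v_t\|_\tau\le C\e\tau^{(\beta-1)/2}.
\end{equation}
\end{prop}

\begin{proof}
For $L>0$ let $m=(t+\min\{|y|,L\}^2)^{\beta/2}$. This weight is comparable to a constant on each $K_j^*$, uniformly in all the parameters, and
\[
|y||\nabla m|\le\beta m,\qquad|\nabla m|^2+|mm_t|\le2t^{\beta-1}.
\]
For $\phi\in V_t$ put $\cC\phi=\cR_A(\nabla m^2\cdot A\phi)$, so that $m^2\phi-\cC\phi\in V_t$. By \eqref{R1},
\begin{equation}\label{corr}
\|\sqrt{\rho_0}\,m^{-1}\cC\phi\|\le C_*\beta\|\sqrt{\rho_0}\,m\phi\|,\qquad\|m^{-1}\nabla\cC\phi\|\le Ct^{(\beta-1)/2}\|\phi\|.
\end{equation}
The first bound uses only \eqref{R1} for $\cR$ and $|A|,|A^{-1}|\le2$. So $C_*\ge1$ depends only on $\alpha$ and $\Lambda$, and we fix
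\begin{equation}\label{beta}
\beta=(4C_*)^{-2}.
\end{equation}
Set
\[
E_0=\|\sqrt{\rho_0}\,m\tv\|^2,\qquad E_1=\|mD_Av\|^2,\qquad H=\|\sqrt{\rho_0}\,mv_t\|,\qquad\sigma=\e t^{(\beta-1)/2}.
\]
We apply \eqref{Korn} to $m\tv$ and use \eqref{sharp} and \eqref{A1}. This gives
\begin{equation}\label{wK}
\|m\nabla v\|^2\le C(E_1+\sigma^2).
\end{equation}

First test \eqref{lin} with $m^2\tv-\cC\tv$. By \eqref{corr}, \eqref{sharp} and \eqref{A1},
\[
E_0'+4E_1\le2C_*\beta HE_0^{1/2}+C\sigma E_1^{1/2}+C\sigma^2+C\sigma t^{1/2}(b+t^{-1})E_0^{1/2}.
\]
Since $4C_*^2\beta^2=\beta/4$, Young's inequality yields
\begin{equation}\label{W0}
E_0'+3E_1\le\frac t4H^2+\frac\beta{2t}E_0+C\sigma^2(1+t^2b^2).
\end{equation}
Next test with $m^2z-\cC z$. Using $\p_t(D_Av)=D_Az+Gv$, the weighted form of \eqref{Gam}, and \eqref{corr}, we find
\[
E_1'+H^2\le C_*\beta H^2+CkH\|m\nabla v\|+Cb\|m\nabla v\|^2+Ct^{(\beta-1)/2}E_1^{1/2}\|z\|+Ct^{\beta-1}\|\nabla v\|^2 .
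\]
Since $C_*\beta\le1/16$, it follows from \eqref{wK} and \eqref{A1} that
\begin{equation}\label{W1}
E_1'+\frac12H^2\le\frac1tE_1+C(b+k^2)(E_1+\sigma^2)+Ct^\beta\|z\|^2+\frac Ct\sigma^2 .
\end{equation}
By \eqref{W0} and \eqref{W1}, the quantity $E=E_0+tE_1$ satisfies
\[
E'+\frac t4H^2\le\Bigl(\frac\beta{2t}+C(b+k^2)\Bigr)E+F,\qquad F=C\sigma^2(1+t^2b^2)+Ct^{1+\beta}\|z\|^2 .
\]
We have $\int_{I_\tau}F\,dt\le C\e^2\tau^\beta$ by \eqref{H1} and \eqref{A1}. Moreover $E(h+)\le C\e^2h^\beta$, by \eqref{sharp} and the continuity of $D_Av$ at $h$. For small $\delta$, \eqref{log} bounds the Gr\"onwall factor between $s$ and $t$ by $C(t/s)^{3\beta/4}$. Summing over dyadic intervals gives $E(t)\le C\e^2t^\beta$. Integrating once more over $I_\tau$ gives $\int_{I_\tau}tH^2\,dt\le C\e^2\tau^\beta$. We conclude by letting $L\to\infty$.
\end{proof}

\begin{prop}\label{P3}
For $h\le t\le T$ we have $\|v(t)-u_0^h\|_{L^p}\le C\e t^{\gamma/2}$. There is a pressure for which \eqref{LNS} holds with the given $A$. There is also a function $\omega$ such that, for $4h\le\tau\le T$, the estimate \eqref{main} holds and
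\begin{equation}\label{A3}
\bigl\|\,|\omega|+\sup_j\bigl([\nabla v]_j+[\Sigma]_j\bigr)\bigr\|_{L^2(I_\tau)}\le C\e\tau^{-1/2}.
\end{equation}
\end{prop}

\begin{proof}
Write $v-u_0^h=\tv+(A^{-1}-I)g+(g-u_0^h)$. Since $\gamma<\beta$, H\"older's inequality and \eqref{A2} give $\|\tv\|_{L^p}\le C\e t^{\gamma/2}$. The other two terms obey the same bound, because \eqref{H1} and \eqref{uj} give
\[
\|A^{-1}-I\|\le Ct^{1/2},\qquad\|g\|_{L^{2/\gamma}}\le C\e t^{(\gamma-1)/2},\qquad\|g-u_0^h\|_{L^p}\le C\e\sum_{r_j^2\le t}r_j^\gamma .
\]

For almost every $t$ we apply Proposition \ref{ell} with $f=-\rho_0v_t$. This defines $Q$ and $\omega$. By Proposition \ref{P1}, for $2\le r<\infty$,
\begin{equation}\label{vtq}
\|v_t\|_{L^2(I_\tau;L^r)}\le C_r\e\tau^{-1+1/r}.
\end{equation}
We use \eqref{tip} with $\ell=\sqrt\tau$ and \eqref{vtq} with $r=q$. This gives the bound for $\omega$, and \eqref{main} for $r_j\le\sqrt\tau$. The indicator function matters here only when $r_j^2\in(\tau/2,\tau]$, and in that case the bound for $\omega$ covers the difference.

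For $r_j>\sqrt\tau$ we interpolate halfway between \eqref{A2} and \eqref{vtq} with $1/r=1/2-\gamma$:
\[
r_j^\gamma\|v_t\|_{L^2(I_\tau;L^q(K_j^*))}\le C\e\tau^{-1/2}(\sqrt\tau/r_j)^{\beta/2-\gamma}.
\]
Also $r_j^{-1}\|\nabla v\|_\tau\le C\e r_j^{-1}$. Since $\gamma\le\beta/4$, \eqref{main} follows from \eqref{shell}. Summing \eqref{main} over $j$ gives \eqref{A3}.
\end{proof}

\subsection{Existence part of Theorem \ref{thm1}}
We use a retarded approximation, as in \cite{CKN}. Let $\chi$ be smooth with values in $[0,1]$, equal to $0$ on $[0,4]$ and to $1$ on $[5,\infty)$. For $h\in(0,1)$ we look for $(X,v)=(X^h,v^h)$ such that $v$ is the solution of Subsection \ref{S32} associated with $X$, and
\begin{equation}\label{delay}
X(t,y)=y+\int_0^t\chi(s/h)\,v(s-h,y)\,ds .
\end{equation}
We show by induction on $T=4h,5h,\dots$ that $X$ is defined and $\delta$-rigid on $[0,T]$, and satisfies \eqref{H1} and \eqref{H2} there. For $T=4h$ we have $X=y$.

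Assume the claim for $T$. Then $v$ is defined on $[h,T]$ and satisfies Propositions \ref{P1}--\ref{P3}, and \eqref{delay} defines $X$ on $[0,T+h]$. By Proposition \ref{P1} and \eqref{A3}, the bounds \eqref{H1} and \eqref{H2} hold up to time $T+h$ with $C\e$ in place of $\delta$.

It remains to check rigidity. Fix $j$ and put
\[
\bar\omega_j(t)=\chi(t/h)\,\mathbf 1_{\{t-h\ge r_j^2\}}\,\omega(t-h).
\]
By \eqref{main}, summed over dyadic time intervals,
\[
\int_{4h}^{T+h}\bigl[\p_t\nabla X(t)-\bar\omega_j(t)J\nabla X(t-h)\bigr]_j\,dt\le C\e .
\]
By \eqref{A3} and \eqref{delay},
\[
[\nabla X(t)-\nabla X(t-h)]_j\le C\e(h/t)^{1/2},\qquad\int_{4h}^{T+h}|\bar\omega_j(t)|(h/t)^{1/2}\,dt\le C\e .
\]
Hence $\int_0^{T+h}[\p_t\nabla X-\bar\omega_jJ\nabla X]_j\,dt\le C\e$. Let $R_j(t)=\exp(J\int_0^t\bar\omega_j\,ds)$. The norm $[\,\cdot\,]_j$ is invariant under multiplication by a rotation, so integrating $\p_t(R_j^T\nabla X)$ gives
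\[
[\nabla X(t)-R_j(t)]_j\le C\e,\qquad0\le t\le T+h .
\]
The constants do not depend on $T$, $h$ or $j$. If $C\e_0\le\delta$, the induction continues for all time.

Now let $h\to0$. On every bounded set, $u_0^h=u_0$ for small $h$. By Propositions \ref{P1} and \ref{P3}, a subsequence of $v^h$ converges to some $v$ in $C_{\rm loc}((0,\infty);L^2_{\rm loc}(\overline K))$, and $\nabla v^h$, $v^h_t$, $\Sigma^h$, $\omega^h$ converge weakly in $L^2_{\rm loc}$. The $L^p$ bound is uniform down to $t=h$, so \eqref{delay} gives $X^h(t)\to X(t)=y+\int_0^tv\,ds$ in $L^p_{\rm loc}$. Since $W^{1,q}(K_j)$ embeds compactly in $L^\infty(K_j)$, we also have $\nabla X^h(t)\to\nabla X(t)$ uniformly on each shell, and boundedly on $K$.

We can therefore pass to the limit in \eqref{LNS} and in the relation $\Sigma=2D_Av-QI$. The estimates of the theorem follow by lower semicontinuity, and they show that the solution is $\delta$-small. By \eqref{main}, $\nabla v\in L^1(0,T;L^\infty(K_j))$ for all $j$ and $T$. Since $\p_t\det\nabla X=\tr(\nabla v\,A)=0$, the map $X(t)$ preserves area. It is bi-Lipschitz by Lemma \ref{lemK}. \qed

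\subsection{Uniqueness part of Theorem \ref{thm1}}
Let $(\bar v,\bar\Sigma,\bar X,\bar A)$ be the solution just constructed. Let $(v,X,A)$ be any $\delta$-small solution on $(0,T]$ with the same data. Then $X$ satisfies \eqref{H1}, so Corollary \ref{back} is available for $A$. Put
\[
w=v-\bar v,\qquad B=A-\bar A,\qquad\mathcal N=\sup_{\tau\le T}\|\nabla w\|_\tau<\infty .
\]
Summing over dyadic intervals gives $\|B(t)\|\le C\mathcal Nt^{1/2}$. Since $w(t)\in L^p$ and $\nabla w(t)\in L^2$, we have $w(t)\in H^1$.

Let $\phi\in V_t$ have bounded support. As $\tr(\nabla\phi\,A)=0$,
\[
\bar\Sigma:(\nabla\phi\,\bar A)=2D_A\bar v:D_A\phi-2\sym(\nabla\bar v\,B):D_A\phi-\bar\Sigma:(\nabla\phi\,B).
\]
Subtracting the two equations, we get
\begin{equation}\label{diff}
(\rho_0w_t,\phi)+2(D_Aw,D_A\phi)=(F,\nabla\phi),\qquad|F|\le C(|\nabla\bar v|+|\bar\Sigma|)|B| .
\end{equation}
In particular $\|F\|_\tau\le C\e\mathcal N$. By density, \eqref{diff} holds for all $\phi\in V_t$.

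The field $w$ does not satisfy the constraint, and we correct it as is usual in Lagrangian uniqueness proofs \cite{DM}. Let
\[
\xi=-A^{-1}\cW(X-\bar X,\bar v),\qquad\tilde w=w-\xi .
\]
Since $\dive(Aw)=-\tr(\nabla\bar v\,B)=\dive(A\xi)$, we have $\tilde w\in V_t$. Lemma \ref{lemR} gives
\begin{gather*}
\|\xi\|\le C\|B\|\|\nabla\bar v\|,\qquad\|\nabla\xi\|\le C\|B\|\|\nabla\bar v\|_{L^\infty},\\
\|\xi_t\|\le C\bigl(b\|B\|\|\nabla\bar v\|+\|\nabla w\|\|\nabla\bar v\|+\|B\|\|\nabla\bar v_t\|\bigr).
\end{gather*}
Therefore, for all $t,\tau\le T$,
\begin{equation}\label{xi}
\|\xi(t)\|+\|\nabla\xi\|_\tau+\|\xi_t\|_{L^1(I_\tau;L^2)}\le C\e\mathcal N .
\end{equation}

Fix $t$, and let $\phi$ be the backward solution with $\phi(t)=\tilde w(t)$. By \eqref{diff},
\begin{equation}\label{dual}
\frac d{ds}(\rho_0w,\phi)=(F,\nabla\phi)-2(D_A\xi,D_A\phi)+(\rho_0\xi,\phi_s).
\end{equation}
We integrate over $(0,t)$. By \eqref{B1} and \eqref{xi}, the first two terms on the right contribute at most $C\e\mathcal N\|\tilde w(t)\|$. The last term obeys the same bound. On $(0,t/2)$ this follows from \eqref{B2} and \eqref{xi}. On $I_t$ we integrate by parts in time and use \eqref{xi}.

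There is no contribution from $s=0$. Indeed, \eqref{B2} gives
\[
\|\phi(s)\|_{L^q}\le C\|\phi(s)\|^{1-\gamma}\|\nabla\phi(s)\|^\gamma=O(s^{-\gamma/4}),
\]
while $\|w(s)\|_{L^p}=O(s^{\gamma/2})$. We conclude that
\[
(\rho_0w(t),\tilde w(t))\le C\e\mathcal N\|\tilde w(t)\|.
\]
With \eqref{xi}, this gives $\|\tilde w(t)\|\le C\e\mathcal N$ for every $t\le T$.

Finally, test \eqref{diff} with $\tilde w$:
\[
\frac12\frac d{dt}\|\sqrt{\rho_0}\tilde w\|^2+2\|D_A\tilde w\|^2=(F,\nabla\tilde w)-2(D_A\xi,D_A\tilde w)-(\rho_0\xi_t,\tilde w).
\]
Integrating over $I_\tau$ and using \eqref{Korn} and \eqref{xi}, we obtain $\|\nabla\tilde w\|_\tau\le C\e\mathcal N$. Hence $\mathcal N\le C\e\mathcal N$, and $\mathcal N=0$ if $\e_0$ is small. Since $w(t)\in L^p$, it follows that $w=0$. Testing \eqref{LNS} with $\cR_Ag$ shows that the pressures agree as well. This completes the proof of Theorem \ref{thm1}. \qed

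\section{Self-similar solutions}\label{S4}

In this section we prove Theorem \ref{thm2}.

\subsection{The shape of the tip}
For $\lambda>0$, the field $\lambda v(\lambda^2t,\lambda y)$ solves \eqref{LNS} with the same data. A dilated shell is covered by two consecutive shells, so this solution is $\delta$-small if $\e_0$ is small enough. By uniqueness it equals $v$. Thus the solution is self-similar.

By \eqref{main} and $\det\nabla X=1$, we have $\nabla v\,A\to\omega(t)J$ as $y\to0$, for almost every $t$. Hence $\lambda^2\omega(\lambda^2t)=\omega(t)$, that is, $\omega(t)=\kappa/t$.

Let $Y(t,y)=X(t,y)-X(t,0)$. Then
\[
\p_tY=\frac{i\kappa}tY+\mathcal E,\qquad\mathcal E(t,0)=0,\qquad\nabla\mathcal E=\nabla v-\omega J\nabla X .
\]
Integrating \eqref{main} along the segment $[0,y]$ and then in time gives
\[
\int_t^\infty|\mathcal E(s,y)|\,ds\le C\e|y|(|y|/\sqrt t)^\gamma,\qquad t\ge|y|^2 .
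\]
So $t^{-i\kappa}Y(t,y)$ converges as $t\to\infty$ to a limit $Y_\infty(y)$, with the error just estimated. The identity $Y(\lambda^2t,\lambda y)=\lambda Y(t,y)$ forces
\[
Y_\infty(re^{i\theta})=r^{1-2i\kappa}\Phi(\theta),\qquad\Phi(\theta)=Y_\infty(e^{i\theta}).
\]
This proves \eqref{spiral}. By \eqref{main} we also have
\begin{equation}\label{near}
|\nabla X(1,y)-I|\le C\e\bigl(1+\log_+(1/|y|)\bigr).
\end{equation}
Hence $|Y(1,e^{i\theta})-e^{i\theta}|\le C\e$, and \eqref{spiral} with $r=t=1$ gives $|\Phi(\theta)-e^{i\theta}|\le C\e$.

\subsection{The winding rate}
Put $U_0(\theta)=f(\theta)e_r+c\,e_\theta$. By self-similarity, \eqref{LNS} holds at $t=1$, with $v_t=-\frac12\p_r(rv)$. For the same reason, \eqref{main} gives the corresponding bounds at the single time $t=1$.

Take any sequence $\mu\to0$. By these bounds and \eqref{near}, a subsequence of $\mu^{-1}(v(1),\Sigma(1),\kappa)$ converges to a limit $(V,S,\kappa_1)$. The field $V$ is divergence-free, $S-2\sym\nabla V$ is a multiple of $I$, and
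\begin{equation}\label{prof}
-\frac12\int_K\rho_0\,\p_r(rV)\cdot\phi\,dy+\int_KS:\nabla\phi\,dy=0
\end{equation}
for smooth $\phi$ with compact support in $\overline K\setminus\{0\}$. Moreover,
\begin{equation}\label{profb}
|S|\le C'\min\{r,r^{-1}\}^\gamma,\qquad|\nabla V-\kappa_1J|\le C'r^\gamma\ \text{ for }r\le1,\qquad V-U_0/r\in L^p(K),
\end{equation}
where $C'$ depends also on $f$ and $c$.

We identify $\kappa_1$ by means of the classical solution for a couple applied at the tip of a wedge, due to Carothers \cite{Car}:
\[
W=\frac1rW_0(\theta),\qquad W_0=\sin2\theta\,e_r+\cos\alpha\,e_\theta .
\]
This field is divergence-free. With the pressure $2r^{-2}\sin2\theta$, its stress $S^W$ has the components
\[
S^W_{rr}=-\frac{4\sin2\theta}{r^2},\qquad S^W_{r\theta}=\frac{2(\cos2\theta-\cos\alpha)}{r^2},\qquad S^W_{\theta\theta}=0 .
\]
One checks that $\dive S^W=0$, that $S^Wn=0$ on the sides of $K$, and that for every $r>0$
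\begin{equation}\label{torque}
\int_{-\alpha/2}^{\alpha/2}S^We_r\,d\theta=0,\qquad\int_{-\alpha/2}^{\alpha/2}r^2S^W_{r\theta}\,d\theta=2(\sin\alpha-\alpha\cos\alpha)>0 .
\end{equation}

Let $\eta(r)$ be a standard cut-off, equal to $1$ on $[a,L]$ and supported in $[a/2,2L]$. Take $\phi=\eta W$ in \eqref{prof}. Since $S:\nabla W=S^W:\nabla V$ and $\rho_0$ does not depend on $r$, integration by parts gives
\[
\int_K\eta'(r)\Bigl(\frac12\rho_0V\cdot W_0+W\cdot Se_r-V\cdot S^We_r\Bigr)dy=0 .
\]
On $\{a/2<r<a\}$ we have $V=V(0)+\kappa_1re_\theta+O(r^{1+\gamma})$. By \eqref{profb}, the first two terms contribute $O(a)$ and $O(a^\gamma)$ there. By \eqref{torque}, the third tends to $-2(\sin\alpha-\alpha\cos\alpha)\kappa_1$ as $a\to0$.

On $\{L<r<2L\}$ we have $\int|\eta'||V-U_0/r|\,dy\le CL^{-\gamma}\|V-U_0/r\|_{L^p}$. So the first term tends to $-\frac12\int\rho_0U_0\cdot W_0\,d\theta$ as $L\to\infty$, and by \eqref{profb} the other two tend to zero. Therefore
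\[
\kappa_1=-\frac1{4(\sin\alpha-\alpha\cos\alpha)}\int_{-\alpha/2}^{\alpha/2}\rho_0\,U_0\cdot W_0\,d\theta .
\]
This value does not depend on the subsequence, which proves \eqref{kappa} and Theorem \ref{thm2}. \qed

\appendix
\section{Classical elliptic estimates}\label{App}

In the first two lemmas, $U\subset\R^2$ is a smooth, bounded, simply connected domain.

\begin{lem}[Wente's inequality, \cite{Wente,BC}]\label{wente}
For $a_1,a_2\in H^1(U)$,
\[
\|\det(\nabla a_1,\nabla a_2)\|_{H^{-1}(U)}\le C\|\nabla a_1\|_{L^2(U)}\|\nabla a_2\|_{L^2(U)}.
\]
\end{lem}

\begin{lem}[\cite{SS}]\label{stokes}
Let $1<r<\infty$, and write $S=2\sym\nabla w-\varpi I$. The map
\[
(w,\varpi)\mapsto(w-\dive S,\ \dive w,\ Sn|_{\p U})
\]
is an isomorphism from $W^{2,r}(U)\times W^{1,r}(U)$ onto $L^r(U)\times W^{1,r}(U)\times W^{1-1/r,r}(\p U)$.
\end{lem}

The last lemma is a consequence of Kondratiev's theory.

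\begin{lem}\label{corner}
Let $0<\alpha<\pi$. There are $\gamma_0>0$ and $C$, depending only on $\alpha$, with the following property. Let $v\in H^1(K\cap B_R)$ be divergence-free and let $Q\in L^2(K\cap B_R)$. Assume that $\Sigma=2\sym\nabla v-QI$ satisfies $\int_K\Sigma:\nabla\phi\,dy=0$ for all $\phi\in C_c^\infty(B_R)$. Then
\[
\|\Sigma\|_{L^2(K\cap B_r)}\le C(r/R)^{1+\gamma_0}\|\Sigma\|_{L^2(K\cap B_R)},\qquad0<r\le R .
\]
\end{lem}

\begin{proof}
Take $R=1$. Extended by zero, $\Sigma$ is symmetric and divergence-free in $B_1$. Hence $\Sigma=\adj\nabla^2\psi$ for some $\psi\in H^2(B_1)$. After subtracting an affine function, $\psi=0$ outside $K$. In $K\cap B_1$ the function $\Delta\psi=-2Q$ is harmonic. So $\psi$ is a clamped biharmonic function.

Call $\lambda\in\mathbb C$ an exponent if there is a nonzero clamped biharmonic function $r^{1+\lambda}g(\theta)$ in $K$. We use the following facts; see \cite{Kon} and \cite[Chapter 7]{KMR}. Each vertical strip contains finitely many exponents, and those other than $0,\pm1$ satisfy $\sin^2(\lambda\alpha)=\lambda^2\sin^2\alpha$. If there is no exponent with $0\le\operatorname{Re}\lambda\le1+\gamma_0$, then
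\[
\||y|^{-1-\gamma_0}\nabla^2\psi\|_{L^2(K\cap B_{1/2})}\le C\|\nabla^2\psi\|_{L^2(K\cap B_1)}.
\]
It thus suffices to exclude $\lambda=a+ib$ with $0\le a\le1$. For such $\lambda\ne0,1$, the concavity of the sine on $[0,\pi]$ gives
\[
|\sin(\lambda\alpha)|^2=\sin^2(a\alpha)+\sinh^2(b\alpha)>(a^2+b^2)\sin^2\alpha .
\]
For $\lambda=0$ the equation is $g''''+2g''+g=0$. It gives $\int|g''+g|^2=0$, and so $g=0$. For $\lambda=1$ the equation is $g''''+4g''=0$, which gives $\int|g''|^2=4\int|g'|^2$. Since $g'$ vanishes at both ends and has zero mean, Wirtinger's inequality gives $\int|g''|^2\ge(2\pi/\alpha)^2\int|g'|^2$. As $\alpha<\pi$, again $g=0$.
\end{proof}

\end{document}
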